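\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{sats}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\Ho}{\mathring H}
\newcommand{\sect}[1]{\bigskip{\bf #1}}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{\bf A Short Proof of the Wiener Test\\ for Higher Order Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf 1. Introduction.} Wiener [W] described the regular boundary
points for the Laplacian by the divergence of a series of capacities.
Short proofs of his theorem, such as the recent one in [K], depend on
the maximum principle. For equations of higher order, where this
principle fails, the criterion was obtained by Maz'ya [M2] (see also
[M3], [M4], and the earlier polyharmonic results in [M1]). Mayboroda
and Maz'ya [MM] later treated the continuity of derivatives of
polyharmonic functions. The purpose of this note is to give a short
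proof of the two main theorems of [M2], [M3].

Let $n\ge 2m$, and let
$$L=L(\partial)=(-1)^m\sum_{|\alpha|=|\beta|=m}
a_{\alpha\beta}\partial^{\alpha+\beta},$$
where $a_{\alpha\beta}=a_{\beta\alpha}$ are real constants and
$(-1)^mL(\xi)>0$ for $\xi\in\R^n\setminus\{0\}$. All functions are
real-valued, $\nabla_k$ stands for the collection of derivatives of
order $k$, and $B_\rho=\{|x|<\rho\}$. Put
$$A(v,w)=\sum a_{\alpha\beta}\,\partial^\alpha v\,\partial^\beta w,
\qquad a(v,w)=\int A(v,w)\,dx .$$
Integrals with no indicated domain are taken over $\R^n$. By
Plancherel's theorem, $a(v,v)$ is comparable to $\int|\nabla_mv|^2dx$
for $v\in H^m(\R^n)$.

Let $\Omega\subset\R^n$ be open, with the origin $O$ on its boundary,
and let $\Ho^m(\Omega)$ be the completion of $C_0^\infty(\Omega)$ for
the scalar product $a$. The point $O$ is {\it regular} if every
solution of
\begin{equation}\label{dir}
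Lu=f\ \hbox{ in }\Omega,\qquad f\in C_0^\infty(\Omega),\qquad
u\in\Ho^m(\Omega),
\end{equation}
tends to zero as $x\to O$ in $\Omega$. This definition presupposes
that $\Ho^m(\Omega)$ is a space of functions, continuously embedded in
$H^m_{\rm loc}(\R^n)$. That is so except when $n=2m$ and the whole
complement of $\Omega$ has capacity zero (see Remark 1). Elements of
$\Ho^m(\Omega)$ vanish almost everywhere outside $\Omega$.

Denote by $C_{2m}$ the Bessel capacity of order $2m$ and by $F$ the
fundamental solution of $L$. For $n>2m$, one says that $L$ is
{\it positive with the weight} $F$ if, for some $c>0$ and all
$v\in C_0^\infty(\R^n\setminus\{O\})$,
\begin{equation}\label{pos}
\int Lv\cdot vF\,dx\ge c\,W(v),\quad\hbox{where}\quad
W(v)=\sum_{k=1}^m\int|\nabla_kv|^2|x|^{2k-n}dx .
\end{equation}

\begin{sats}[Maz'ya]\label{T1}
For $n=2m$ and any $L$, the regularity of $O$ is equivalent to
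\begin{equation}\label{wie}
\int_0^1C_{2m}(B_\rho\setminus\Omega)\,\rho^{2m-n-1}d\rho=\infty .
\end{equation}
\end{sats}

\begin{sats}[Maz'ya]\label{T2}
The same equivalence holds for $n>2m$, provided $L$ is positive with
the weight $F$.
\end{sats}

Maz'ya's proof of necessity is built on a theory of the $L$-capacitary
potential, which includes an integral identity, pointwise bounds, and
estimates for maximal functions of derivatives. It also requires a
proof that regularity is a local property. None of this is used here.
We observe instead that suitable averages of a solution over two
consecutive dyadic balls differ by at most a constant times
$$(\hbox{energy})^{1/2}\,(\hbox{capacity})^{1/2},$$
both factors being normalized by scaling. The energies are summable.
If the capacities are summable too, Cauchy's inequality shows that a
solution which is close to $1$ in the mean on one small ball has
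averages close to $1$ on all smaller balls. Such a solution is obtained
by an orthogonal projection. The two theorems are proved together.

For sufficiency we keep Maz'ya's plan. Testing the equation with a
cut-off of $uF$ is his method, and Lemmas \ref{L1}, \ref{L2} and
inequality (\ref{cp}) are variants of his estimates. They are proved in
full below. Here the savings are that, for $n>2m$, Lemma \ref{L1} comes
directly from (\ref{pos}) applied to $v(x)-v(tx)$, and that neither a
Caccioppoli inequality nor a decay estimate is needed. Summation over
dyadic scales is of course familiar from the second order theory; see,
for instance, [KM].

\sect{2. Notation and classical facts.} Unless stated otherwise,
$c$ and $C$ are positive constants depending only on $L$ and $n$. We
use the inequalities of Poincar\'e and Friedrichs, interior smoothness
of solutions, and the following three facts.

(a) The function $F$ is smooth outside $O$. If $n>2m$, it is
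homogeneous of degree $2m-n$, and we set $\varkappa=0$. If $n=2m$, then
$$F(x)=\varkappa\log\frac2{|x|}+F_0\Bigl(\frac x{|x|}\Bigr),\qquad
\varkappa=(2\pi)^{-n}\int_{|\xi|=1}\frac{d\sigma}{(-1)^mL(\xi)}>0,$$
and any constant may be added to $F$ (see [H, Theorem 7.1.20]). In
both cases the derivatives of $F$ up to order $m$ are locally
integrable, and $a(v,F)=\int Lv\cdot F\,dx=v(O)$ for
$v\in C_0^\infty(\R^n)$.

(b) For compact $K$, the capacity $C_{2m}(K)$ is comparable to
$$\inf\{\|g\|^2_{H^m(\R^n)}:\ g\in C_0^\infty(\R^n),\
g=1\hbox{ near }K\}$$
(see [AP] or [AH, Corollary 3.3.4]).

(c) Hardy's inequality: for $v\in C_0^\infty(\R^n)$,
$$\int|\nabla_kv|^2|x|^{2k-2m}dx\le C\int|\nabla_mv|^2dx,\qquad
1\le k\le m.$$
If $n>2m$, it holds for $k=0$ as well.

For $j=0,1,\dots$ let
$$r_j=2^{-j},\qquad K_j=\overline{B_{r_j}}\setminus\Omega,\qquad
\gamma_j=r_j^{2m-n}C_{2m}(K_j).$$
Since capacity is monotone, (\ref{wie}) means that
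$\sum\gamma_j=\infty$. Set
$$\|v\|_j^2=\sum_{k=0}^mr_j^{2k-n}\int_{B_{r_j}}|\nabla_kv|^2dx,\qquad
[v]_j^2=\sum_{k=1}^mr_j^{2k-n}\int_{B_{r_j}}|\nabla_kv|^2dx,$$
and $S(v)=\sum_{j\ge0}[v]_j^2$. Thus $\|v\|_j$ is the norm of
$v(r_j\,\cdot)$ in $H^m(B_1)$. Summing a geometric series, we see that
the terms of $S(v)$ with $2k<n$ contribute at most $CW(v)$. Finally,
fix $\eta\in C_0^\infty(B_1)$ equal to $1$ near $\overline{B_{1/2}}$.

\sect{3. A local estimate.} From now on $L$ is as in Theorem \ref{T1}
or Theorem \ref{T2}.

\begin{lem}\label{L1}
If $n=2m$, let the additive constant in $F$ be sufficiently large.
Then, in both cases,
\begin{equation}\label{key}
v(O)^2+c\,S(v)\le2a(v,vF)\qquad\hbox{for all }v\in C_0^\infty(B_2).
\end{equation}
\end{lem}

{\it Proof for $n>2m$.} Write $q(v)=a(v,vF)=\int Lv\cdot vF\,dx$.
Inequality (\ref{pos}) holds for every $w\in C_0^\infty(\R^n)$ with
$w(O)=0$. Indeed, for $w_\varepsilon=(1-\eta(x/\varepsilon))w$ we have
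$|Lw_\varepsilon\cdot w_\varepsilon F|\le C_w|x|^{2-n}$, so we may let
$\varepsilon\to0$, using dominated convergence on the left of
(\ref{pos}) and Fatou's lemma on the right.

Take $w(x)=v(x)-v(tx)$. As $F$ is homogeneous of degree $2m-n$, a
change of variables gives
$$c\,W(w)\le q(w)=2q(v)-\int Lv(x)\,\bigl(v(tx)+v(x/t)\bigr)F(x)\,dx .$$
When $t\to\infty$, the last integral tends to
$v(O)\int Lv\cdot F\,dx=v(O)^2$. Also $\liminf W(w)\ge W(v)$, because
$w=v$ outside $B_{2/t}$. Since $S(v)\le CW(v)$, we obtain (\ref{key}).

{\it Proof for $n=2m$.} Expand
$$2A(v,vF)-A(v^2,F)-2FA(v,v)$$
by Leibniz' rule. The terms containing an undifferentiated $v$ or $F$
cancel. What remains is a linear combination of products
$\partial^\mu v\,\partial^\nu v\,\partial^\lambda F$ with
$1\le|\mu|,|\nu|,|\lambda|\le m$ and $|\mu|+|\nu|+|\lambda|=2m$. Since
$|\partial^\lambda F|\le C|x|^{|\mu|-m}|x|^{|\nu|-m}$, their integrals
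are bounded in modulus by $CW(v)$. So is the integral of $F_0A(v,v)$.
Writing $\log(2/|x|)=\int_{|x|}^2d\rho/\rho$, we get
\begin{equation}\label{log}
2a(v,vF)\ge v(O)^2+2\varkappa\int_0^2\frac{d\rho}\rho
\int_{B_\rho}A(v,v)\,dx-CW(v).
\end{equation}
Let $b$ be the mean of $v$ over $B_{2\rho}\setminus B_\rho$, and let
$w=(v-b)\,\eta(x/(2\rho))$. Poincar\'e's inequality in this shell
yields
$$c\int_{B_\rho}|\nabla_mv|^2dx\le a(w,w)\le\int_{B_\rho}A(v,v)\,dx
+C\sum_{k=1}^m\int_{B_{2\rho}\setminus B_\rho}
|\nabla_kv|^2|x|^{2k-n}dx .$$
Integrate against $d\rho/\rho$ over $(0,2)$. The last sum contributes
at most $CW(v)$, and the left side dominates the part of $S(v)$ with
$k=m$. The rest of $S(v)$ is at most $CW(v)$, and $W(v)\le Ca(v,v)$ by
(c). Hence (\ref{log}) implies
$$2a(v,vF)\ge v(O)^2+c\,S(v)-C_1a(v,v).$$
Replacing $F$ by $F+C_1/2$ removes the last term. \eop

\begin{lem}\label{L2}
If $u\in\Ho^m(\Omega)$ and $Lu=0$ in $\Omega\cap B_{r_i}$, then
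\begin{equation}\label{loc}
\sup_{\Omega\cap B_{r_i/4}}u^2+\sum_{j\ge i}[u]_j^2\le C\|u\|_i^2 .
\end{equation}
\end{lem}

{\it Proof.} After a dilation, $i=0$. Fix $y\in\Omega\cap B_{1/4}$ and
put $F_y=F(\cdot-y)$. Then
$$a(u,\eta^2uF_y)=0 .$$
To see this, split $\eta^2uF_y$ by a smooth cut-off near $y$. One part
belongs to $W^{m,1}$ and has compact support in $\Omega\cap B_1$, where
$u$ is a smooth solution. The other has the form $\zeta u$ with
$\zeta\in C_0^\infty(B_1)$, and so is a limit in $H^m$ of functions
from $C_0^\infty(\Omega\cap B_1)$.

Let $v=\eta u$. The functions $A(v,vF_y)$ and $A(u,\eta^2uF_y)$ differ
only in $B_1\setminus B_{1/2}$, where $F_y$ and its derivatives are
bounded uniformly in $y$. Therefore $a(v,vF_y)\le C\|u\|_0^2$.

The mollifications of $v$ converge to $v$ in $H^m$, and in $C^m$ near
$y$. By Fatou's lemma, (\ref{key}) thus applies to $v(\cdot+y)$:
$$u(y)^2+c\,S(v(\cdot+y))\le C\|u\|_0^2 .$$
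This bounds the supremum in (\ref{loc}). Letting $y\to O$ in $\Omega$
and using Fatou's lemma again, we find $S(v)\le C\|u\|_0^2$. It remains
to note that $[v]_j=[u]_j$ for $j\ge1$ and $[u]_0\le\|u\|_0$. \eop

\sect{4. Proof of sufficiency.} We first check that
\begin{equation}\label{cp}
\gamma_{j+1}\|u\|_j^2\le C[u]_j^2\qquad\hbox{for }u\in\Ho^m(\Omega).
\end{equation}
By density we may take $u\in C_0^\infty(\Omega)$. Let $b$ be its mean
over $B_{r_j}$. The function $(b-u)\,\eta(x/r_j)$ equals $b$ near
$K_{j+1}$, so (b) and Poincar\'e's inequality give
$$b^2\gamma_{j+1}\le Cr_j^{2m-n}\|(b-u)\,\eta(\cdot/r_j)\|^2_{H^m(\R^n)}
\le C\|u-b\|_j^2\le C[u]_j^2 .$$
Moreover $\|u\|_j^2\le Cb^2+C[u]_j^2$, and $\gamma_{j+1}\le C$ by (b)
with $g=\eta(x/r_j)$. This proves (\ref{cp}).

Now let $u$ solve (\ref{dir}), and choose $i$ so that $f=0$ in
$B_{r_i}$. By (\ref{cp}) and (\ref{loc}),
$$\sum_{j\ge i}\gamma_{j+1}\|u\|_j^2<\infty .$$
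If $\sum\gamma_j=\infty$, this forces $\liminf\|u\|_j=0$. Applying
(\ref{loc}) in the balls $B_{r_j}$, we conclude that
$$\limsup_{\Omega\ni x\to O}u(x)^2\le C\liminf_{j\to\infty}\|u\|_j^2=0 .$$
Thus $O$ is regular. \eop

\sect{5. Proof of necessity.} We average with a kernel adapted to $L$.
Put
$$\Phi=(1-\eta)F,\qquad\omega=L\Phi,\qquad
M_jv=\int v(r_jx)\,\omega(x)\,dx .$$
Since $\Phi$ is smooth and $\omega=\delta-L(\eta F)$, we have
$\omega\in C_0^\infty(B_1)$ and $\int\omega\,dx=1$. Hence
$|M_jv|\le C\|v\|_j$ and, by Poincar\'e's inequality,
$\|v-M_jv\|_j\le C[v]_j$. By (a), the function
$$\Psi(x)=2^{n-2m}\Phi(2x)-\Phi(x)+\varkappa\log2$$
belongs to $C_0^\infty(B_1)$. As $L\Psi=2^n\omega(2x)-\omega(x)$, it
follows that
\begin{equation}\label{dif}
M_{j+1}v-M_jv=a\bigl(v(r_j\,\cdot),\Psi\bigr)\qquad\hbox{for }
v\in H^m_{\rm loc}(\R^n).
\end{equation}
Suppose now that $\sum\gamma_j<\infty$.

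\medskip
{\it Step 1. For all large $j$ there are $\varphi_j\in C^\infty(\R^n)$,
equal to $1$ near $K_j$, such that $\sum\|\varphi_j\|_j^2<\infty$.}

Let $\tau_j=\gamma_j+2^{-j}$. By (b), there is
$g_j\in C_0^\infty(\R^n)$, equal to $1$ near $K_j$, with
$r_j^{2m-n}\|g_j\|^2_{H^m(\R^n)}\le C\tau_j$. If $n>2m$, then (c) gives
$\|g_j\|_j^2\le C\tau_j$, and we take $\varphi_j=g_j$.

If $n=2m$, then (c) gives $[g_j]_j^2\le C\tau_j$. By Plancherel's
theorem,
$$|M_jg_j|^2\le C\|g_j\|^2_{H^m(\R^n)}
\int\frac{|\hat\omega(r_j\xi)|^2}{(1+|\xi|)^n}\,d\xi\le C(j+1)\tau_j .$$
This tends to zero, since in this case $\tau_j$ is decreasing as well
as summable. So for large $j$ the function
$\varphi_j=(g_j-M_jg_j)/(1-M_jg_j)$ satisfies
$\|\varphi_j\|_j^2\le C[g_j]_j^2\le C\tau_j$, as required.

\medskip
Given $\varepsilon\in(0,1)$, fix $i$ so large that
$\sum_{j\ge i-1}\|\varphi_j\|_j^2\le\varepsilon^2$.

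\medskip
{\it Step 2. Some solution $u$ of $(\ref{dir})$ with
$f\in C_0^\infty(\Omega\setminus\overline{B_{r_i}})$ satisfies
$\|u-1\|_i\le C\varepsilon$.}

Let $V$ be the closure in $\Ho^m(\Omega)$ of the space of solutions
with such right-hand sides. The function
$w=(1-\varphi_{i-1})\,\eta(x/r_{i-1})$ belongs to $C_0^\infty(\Omega)$
and equals $1-\varphi_{i-1}$ in $B_{r_i}$. Write $w=h+z$, where
$h\in V$ and $z\perp V$. Orthogonality means that $\int fz\,dx=0$ for
all $f\in C_0^\infty(\Omega\setminus\overline{B_{r_i}})$, so $z=0$
almost everywhere outside $B_{r_i}$. By Friedrichs' inequality and the
equality $a(z,z)=a(w,z)$,
$$\|z\|_i^2\le Cr_i^{2m-n}a(z,z)
=-Cr_i^{2m-n}\int_{B_{r_i}}A(\varphi_{i-1},z)\,dx
\le C\|\varphi_{i-1}\|_i\|z\|_i .$$
Therefore
$\|h-1\|_i=\|\varphi_{i-1}+z\|_i\le C\|\varphi_{i-1}\|_{i-1}
\le C\varepsilon$. By the definition of $V$, there is a solution $u$ of
the required kind with $\|u-h\|_i\le\varepsilon$.

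\medskip
{\it Step 3. For small $\varepsilon$, this solution does not tend to
zero at $O$.}

Let $j\ge i$. The function $\Psi\cdot(1-\varphi_j(r_j\,\cdot))$ is
smooth and has compact support in $B_1\cap r_j^{-1}\Omega$, where
$u(r_j\,\cdot)$ is annihilated by $L$. Hence (\ref{dif}) gives the
estimate announced in the introduction:
$$|M_{j+1}u-M_ju|
=\bigl|a\bigl(u(r_j\,\cdot),\Psi\,\varphi_j(r_j\,\cdot)\bigr)\bigr|
\le C[u]_j\|\varphi_j\|_j .$$
By Lemma \ref{L2} and Step 2, $\sum_{j\ge i}[u]_j^2\le C\|u\|_i^2\le C$.
So for every $l\ge i$,
$$|M_lu-1|\le|M_i(u-1)|+C\Bigl(\sum_{j\ge i}[u]_j^2\Bigr)^{1/2}
\Bigl(\sum_{j\ge i}\|\varphi_j\|_j^2\Bigr)^{1/2}\le C\varepsilon .$$
Choose $\varepsilon$ so that $C\varepsilon\le1/2$. If $u$ tended to
zero as $x\to O$ in $\Omega$, then $M_lu$ would tend to zero, because
$u=0$ almost everywhere outside $\Omega$. Thus $O$ is irregular, and
Theorems \ref{T1} and \ref{T2} are proved. \eop

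\sect{6. Concluding remarks.}

{\it 1. The energy space.} For $n>2m$, the embedding
$\Ho^m(\Omega)\subset H^m_{\rm loc}(\R^n)$ follows from (c). Let $n=2m$.
If $C_{2m}(\overline{B_R}\setminus\Omega)>0$ for large $R$, in
particular if $\Omega$ is bounded, it follows from (c) and the proof of
(\ref{cp}), carried out in $B_{2R}$. Otherwise (b) and a logarithmic
cut-off give functions in $C_0^\infty(\Omega)$ which tend locally to $1$
while their energy tends to zero. Elements of $\Ho^m(\Omega)$ are then
defined only up to constants, and regularity has no meaning.

{\it 2. The hypothesis of Theorem $2$.} Condition (\ref{pos}) was used
only to prove Lemma \ref{L1}. Maz'ya asked in [M3] whether the
positivity of $F$ would be enough. A recent preprint of Li [Li] answers
this in the negative: (\ref{wie}) does not imply regularity for
$(-\Delta)^m$ when $m=2$, $n\ge9$, or $m\ge3$, $n\ge2m+3$. The case
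$m=2$, $n=8$ is left open there.

\end{document}
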